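\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vre}{\vr_\ep}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vue}{\vu_\ep}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vz}{\vc{z}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\Ome}{\Omega_\ep}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Grad}{\nabla}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
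\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\intO}[1]{\int_{\Omega} #1 \dx}
\newcommand{\intB}[1]{\int_{B_k} #1 \dx}

\title{Homogenization of a non--homogeneous heat conducting fluid:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Feireisl, Lu and Sun showed that an incompressible fluid with variable density and temperature dependent viscosity, flowing among holes of size $\ep^3$ that are a distance of order $\ep$ apart, obeys a Brinkman law in the limit $\ep \to 0$. We give a short proof of their theorem. The friction term comes directly from the variational definition of the Stokes capacity, by means of one explicit solenoidal truncation that almost commutes with the gradient. The argument needs no pressure, no inverse of the divergence, no pointwise information on Stokes flows and no regularization in time. It also dispenses with uniform regularity of the holes and gives the energy inequality for the limit system.
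\end{abstract}

\section{Introduction}
\label{i}

This paper gives a short proof of the homogenization theorem of Feireisl, Lu and Sun \cite{FLS}. The theorem concerns the following system of Boussinesq type for a density $\vr$, a velocity $\vu$ and a temperature $\Theta$:
\begin{gather}
\partial_t \vr + \Div (\vr \vu) = 0, \quad \Div \vu = 0, \label{i1}\\
\partial_t (\vr \vu) + \Div (\vr \vu \otimes \vu) + \Grad P = \Div \big( \mu(\Theta)\, \bE \vu \big) - \Theta \Grad F,
\quad \bE \vu := \Grad \vu + \Grad^t \vu, \label{i2}\\
- \Div ( \kappa_\ep \Grad \Theta ) = \Grad F \cdot \vu. \label{i3}
\end{gather}
Here $F = F(x)$ is a given potential. The momentum equation is posed in a perforated subset $\Ome$ of a fixed domain $\Omega \subset R^3$, and the velocity is set to zero outside $\Ome$. Equation (\ref{i1}) is posed in $R^3$ and (\ref{i3}) in $\Omega$. The conductivity $\kappa_\ep$ equals a constant $\kappa_f > 0$ in $\Ome$ and a constant $\kappa_s > 0$ in the holes. The boundary and initial conditions are
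\begin{equation} \label{i4}
\vu|_{\partial \Ome} = 0, \quad \Theta|_{\partial \Omega} = 0, \quad \vr(0,\cdot) = \vr_{0,\ep}, \quad \vu(0,\cdot) = \vu_{0,\ep}.
\end{equation}

\subsection{Perforated domain}
\label{iS1}

Let $\Omega$ be a bounded domain of class $C^2$ and let $c > 0$ be fixed. We take
\[
\Ome = \Omega \setminus \bigcup_{k=1}^{N(\ep)} T_{k,\ep}, \qquad T_{k,\ep} = x_k + \ep^3 \overline{U}_{k,\ep},
\]
where each $U_{k,\ep}$ is a Lipschitz domain whose closure lies in the unit ball $B(0,1)$. The Lipschitz character need not be uniform in $k$ or $\ep$. The centers depend on $\ep$ and satisfy
\[
|x_k - x_l| > c\,\ep \ \mbox{ for } k \ne l, \qquad \operatorname{dist}(x_k, \partial \Omega) > c\,\ep.
\]
We always suppose $\ep < \min\{c/2, 1/3\}$. The balls $B_k = B(x_k, c\ep/2)$ then contain the closure of $B(x_k,\ep^2)$. They are disjoint subsets of $\Omega$, so
\begin{equation} \label{i5}
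N(\ep) \leq C \ep^{-3}, \qquad |\Omega \setminus \Ome| \leq C \ep^6.
\end{equation}
Constants denoted by $C$ never depend on $\ep$, $k$ or the time $t$.

\subsection{Weak solutions}

Let $\cV$, $V$ and $V_\ep$ be the spaces of solenoidal fields in $C_c^\infty(\Omega;R^3)$, $W^{1,2}_0(\Omega;R^3)$ and $W^{1,2}_0(\Ome;R^3)$, respectively, all extended by zero. Thus $V_\ep$ consists of the elements of $V$ that vanish a.e.\ in the holes. Since $\Omega$ and $\Ome$ are bounded Lipschitz open sets, $\cV$ is dense in $V$, and the fields of $\cV$ supported in $\Ome$ are dense in $V_\ep$; see \cite[Chapter I, Theorem 1.6]{Tem}.

As in \cite{FLS}, a \emph{weak solution} of (\ref{i1}--\ref{i4}) is a triple
\begin{gather*}
\vr \in L^\infty((0,T) \times R^3) \cap C([0,T];L^1(\Omega)), \qquad \Theta \in L^\infty(0,T;W^{1,2}_0(\Omega)),\\
\vu \in L^\infty(0,T;L^2(\Omega;R^3)) \cap L^2(0,T;V_\ep)
\end{gather*}
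with the following four properties. For all $\phi \in C^1_c([0,T) \times R^3)$,
\begin{equation} \label{i6}
\int_0^T \!\! \int_{R^3} \vr\, ( \partial_t \phi + \vu \cdot \Grad \phi ) \dx \dt + \int_{R^3} \vr_{0,\ep}\, \phi(0,\cdot) \dx = 0.
\end{equation}
For all solenoidal $\bfPhi \in C^1_c([0,T) \times \Ome;R^3)$,
\begin{equation} \label{i7}
\begin{split}
\int_0^T \!\! \intO{ \big[ \vr \vu \cdot \partial_t \bfPhi + \vr \vu \otimes \vu : \Grad \bfPhi \big] } \dt
&+ \intO{ \vr_{0,\ep} \vu_{0,\ep} \cdot \bfPhi(0,\cdot) } \\
&= \int_0^T \!\! \intO{ \big[ \mu(\Theta)\, \bE \vu : \Grad \bfPhi + \Theta \Grad F \cdot \bfPhi \big] } \dt .
\end{split}
\end{equation}
At almost every time, and for all $\phi \in W^{1,2}_0(\Omega)$,
\begin{equation} \label{i8}
\intO{ \kappa_\ep \Grad \Theta \cdot \Grad \phi } = \intO{ (\Grad F \cdot \vu)\, \phi }.
\end{equation}
For almost every $\tau \in (0,T)$,
\begin{equation} \label{i9}
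\intO{ \frac12 \vr |\vu|^2 (\tau,\cdot) } + \int_0^\tau \!\! \intO{ \Big[ \kappa_\ep |\Grad \Theta|^2 + \frac{\mu(\Theta)}{2} |\bE \vu|^2 \Big] } \dt
\leq \intO{ \frac12 \vr_{0,\ep} |\vu_{0,\ep}|^2 }.
\end{equation}

\subsection{Main result}

Let $K \subset B(0,1)$ be the closure of a Lipschitz domain and let $\vc{e}^1, \vc{e}^2, \vc{e}^3$ be the coordinate vectors. Among the solenoidal fields in $W^{1,2}_0(B(0,1);R^3)$ that equal $\vc{e}^i$ on $K$, let $\vv^i$ be the one with least Dirichlet integral. This is the Stokes flow in $B(0,1) \setminus K$ with these boundary values. The \emph{Stokes capacity} of $K$ is the symmetric matrix
\begin{equation} \label{i10}
\bC_{i,j}(K) = \int_{B(0,1)} \Grad \vv^i : \Grad \vv^j \dx .
\end{equation}
We write $\bC_k = \bC(\ep^3 \overline{U}_{k,\ep})$ and assume that the capacities have a limit density $\bD \in L^\infty(\Omega;R^{3\times 3}_{\rm sym})$:
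\begin{equation} \label{i11}
\lim_{\ep \to 0} \sum_{T_{k,\ep} \subset Q} \bC_k = \int_Q \bD \dx \quad \mbox{for every open cube } Q \subset \Omega .
\end{equation}

\begin{Theorem} \label{T1}
Let the sets $\Ome$ be as in Section \ref{iS1} and let (\ref{i11}) hold. Let $\Grad F \in L^\infty(\Omega;R^3)$ and let $\mu : R \to (0,\infty)$ be continuous. Assume that, for some positive constants $\underline{\vr}$, $\overline{\vr}$, $\vr_s$,
\begin{gather*}
\underline{\vr} \leq \vr_{0,\ep} \leq \overline{\vr}, \qquad \vr_{0,\ep} = \vr_s \mbox{ outside } \Ome, \qquad \vr_{0,\ep} \to \vr_0 \mbox{ in } L^1(\Omega),\\
\Div \vu_{0,\ep} = 0, \qquad \vu_{0,\ep} = 0 \mbox{ outside } \Ome, \qquad \vu_{0,\ep} \to \vu_0 \mbox{ in } L^2(\Omega;R^3).
\end{gather*}
If $(\vre, \vue, \Theta_\ep)$ are weak solutions of (\ref{i1}--\ref{i4}), then $\underline{\vr} \leq \vre \leq \overline{\vr}$ and, along a subsequence,
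\[
\begin{split}
\vre &\to \vr \ \mbox{ in } C([0,T];L^1(\Omega)),\\
\vue &\to \vu \ \mbox{ in } L^2((0,T) \times \Omega;R^3) \mbox{ and weakly in } L^2(0,T;W^{1,2}_0(\Omega;R^3)),\\
\Theta_\ep &\to \Theta \ \mbox{ in } L^q((0,T) \times \Omega),\ 1 \leq q < \infty, \mbox{ and weakly-(*) in } L^\infty(0,T;W^{1,2}_0(\Omega)).
\end{split}
\]
The limit is a weak solution in $(0,T) \times \Omega$ of
\begin{equation} \label{i12}
\begin{gathered}
\partial_t \vr + \Div(\vr \vu) = 0, \quad \Div \vu = 0,\\
\partial_t (\vr \vu) + \Div (\vr \vu \otimes \vu) + \mu(\Theta) \bD \vu + \Grad P = \Div \big( \mu(\Theta)\, \bE \vu \big) - \Theta \Grad F,\\
- \kappa_f \Delta \Theta = \Grad F \cdot \vu,
\end{gathered}
\end{equation}
with $\vu = 0$, $\Theta = 0$ on $\partial \Omega$ and initial data $(\vr_0, \vu_0)$. Moreover, $\Theta \in L^\infty(0,T;C^{1/2}(\overline{\Omega}))$.
\end{Theorem}

Weak solutions of (\ref{i12}) are defined as above, with $\Omega$, $V$, $\kappa_f$, $\vr_0$, $\vu_0$ replacing their $\ep$--dependent counterparts and $\vr_0 = \vr_s$ outside $\Omega$. The term $\mu(\Theta) \bD \vu \cdot \bfPhi$ is added to the integrand on the right of (\ref{i7}), and $\mu(\Theta) \bD \vu \cdot \vu$ to the dissipation in (\ref{i9}).

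Theorem \ref{T1} contains \cite[Theorem 1.1]{FLS}. There, in addition, the sets $U_{k,\ep}$ are simply connected, are uniformly of class $C^{2+\nu}$ and contain a fixed ball, and $\bD$ is positive definite. Two points of the statement in the arXiv version of \cite{FLS} call for comment. First, (\ref{i11}) is required there for all Borel sets. Some restriction on the sets must be understood, because deleting a countable dense subset of $Q$ makes the sum empty without changing the integral; cubes suffice. Second, the buoyancy force in the limit system is printed there as $+\Theta \Grad F$. Its sign has to be the one in (\ref{i2}).

The proof in \cite{FLS} follows Desvillettes, Golse and Ricci \cite{DGR} and Feireisl, Namlyeyeva and Ne\v{c}asov\'a \cite{FNN}. It first homogenizes a stationary Stokes problem. This step uses a uniformly bounded inverse of the divergence on $\Ome$, pointwise bounds on the fields $\vv^i$ and their pressures, and a strong approximation of the solution by correctors. The result is then transferred to the evolutionary system through a uniform H\"older estimate for (\ref{i3}), two regularizations in time and a commutator estimate. Pan \cite{Pan} also passes through the stationary problem, for constant viscosity. Pan and Wang \cite{PW} obtain convergence rates for a related model with periodic holes and a regular limit solution, again from pointwise estimates for cell problems. For the stationary problem with spherical holes, where the flow past a single hole is explicit, a short proof is due to G\'erard-Varet \cite{GV}.

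We insert corrected solenoidal test functions directly in (\ref{i7}). This is Tartar's method, in the tradition of Cioranescu and Murat \cite{CM} and Allaire \cite{All}; for other corrections of solenoidal fields see \cite{DGR, Hil, GH, HMS}. The simplification comes from Lemma \ref{L1}. It provides a solenoidal truncation $\cL$ and a scalar cut--off $\chi$ such that $\Grad \cL \vw$ is close to $\chi \Grad \vw$ for \emph{every} solenoidal $\vw$, whether or not $\vw$ solves an equation. Consequently $\cL$ can be moved from one side of the Dirichlet form to the other at a small cost. Once it has been moved, the friction term is given by the definition (\ref{i10}).

The ingredients of $\cL$ are known. The vector potential is that of the Poincar\'e lemma. Potentials are cut off near a small obstacle in, for example, \cite{IK, HI}, and a logarithmic cut--off is used for a small body in \cite{BN}. Gaining a small factor from many concentric shells is the idea of De Giorgi's slicing, applied to perforated domains by Ansini and Braides \cite{AB}. What appears to be new is the use of estimate (\ref{H7}) on both factors of the Dirichlet form, in place of any analysis of the flow near a hole. Our compactness arguments for the density and the velocity are the standard ones, cf.\ \cite{DL, Lio, FLS}. For the temperature we use a comparison in $L^\infty$; an estimate of this kind also appears in \cite{PW}.

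Section \ref{p} contains the uniform bounds and the convergence of the densities. The test functions are constructed in Section \ref{H}, and Section \ref{a} concludes the proof.

\section{Preliminaries -- uniform bounds}
\label{p}

Besides the density statement above and the basic inequalities and embeddings for Sobolev spaces, we use three classical results. None of them involves perforated domains.

\begin{itemize}
\item[(A)] (DiPerna and Lions \cite[Section II]{DL}; see also \cite[Chapter 2]{Lio}.) Let $\vu \in L^2(0,T;V)$ and let $\vr$ be a bounded solution of (\ref{i6}) with a bounded initial datum $r$. Then $\vr \in C([0,T];L^q(\Omega))$ for all $q < \infty$. For each continuous $b$, the function $b(\vr)$ solves (\ref{i6}) with datum $b(r)$, and $\intO{ b(\vr(t)) } = \intO{ b(r) }$ for all $t$.

\item[(B)] (\cite[Theorem 8.12]{GT}.) If $\theta \in W^{1,2}_0(\Omega)$ and $\Delta \theta \in L^2(\Omega)$, then $\| \theta \|_{W^{2,2}(\Omega)} \leq C \| \Delta \theta \|_{L^2(\Omega)}$.

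\item[(C)] (Stampacchia; see \cite[Theorem 8.16]{GT}.) Let $\kappa$ be measurable and lie between two positive constants. If $\theta \in W^{1,2}_0(\Omega)$ and $\Div (\kappa \Grad \theta) = \Div \vc{g}$ weakly, then $\| \theta \|_{L^\infty(\Omega)} \leq C \| \vc{g} \|_{L^4(\Omega)}$, where $C$ depends only on $\Omega$ and those two constants.
\end{itemize}

Taking for $b$ in (A) the distance to the interval $[\underline{\vr}, \overline{\vr}]$, and then using (\ref{i9}), we find
\begin{equation} \label{p1}
\underline{\vr} \leq \vre \leq \overline{\vr}, \qquad \| \vue \|_{L^\infty(0,T;L^2(\Omega))} \leq C .
\end{equation}
Outside $\Omega$ the velocity vanishes, so $\vre = \vr_s$ there.

We next compare $\Theta_\ep$ with the temperature that $\vue$ would produce if the conductivity were constant. For $\vw \in L^2(\Omega;R^3)$, let $\cG \vw \in W^{1,2}_0(\Omega)$ solve $-\kappa_f \Delta \cG \vw = \Grad F \cdot \vw$. By (B) and the Sobolev embeddings,
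\begin{equation} \label{p2}
\| \cG \vw \|_{W^{1,6}(\Omega)} + \| \cG \vw \|_{C^{1/2}(\overline{\Omega})} \leq C \| \vw \|_{L^2(\Omega)} .
\end{equation}
At almost every time, (\ref{i8}) gives
\[
\Div \big( \kappa_\ep \Grad (\Theta_\ep - \cG \vue) \big) = \Div \vc{g}, \qquad \vc{g} = (\kappa_f - \kappa_\ep) \Grad \cG \vue .
\]
The field $\vc{g}$ vanishes outside the holes, so $\| \vc{g} \|_{L^4} \leq |\Omega \setminus \Ome|^{1/12} \| \vc{g} \|_{L^6} \leq C \ep^{1/2}$. From (C), and from testing the equation by its solution, we obtain
\begin{equation} \label{p3}
\| \Theta_\ep - \cG \vue \|_{L^\infty(\Omega)} + \| \Theta_\ep - \cG \vue \|_{W^{1,2}(\Omega)} \leq C \ep^{1/2} \quad \mbox{for a.a. } t.
\end{equation}
By (\ref{p1}--\ref{p3}) we have $|\Theta_\ep| \leq C$ and $\osc_{B_k} \Theta_\ep \leq C \ep^{1/2}$, where $\osc$ denotes the essential oscillation. Since $\mu$ is positive and continuous, the viscosity $\mu_\ep := \mu(\Theta_\ep)$ satisfies
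\begin{equation} \label{p4}
C^{-1} \leq \mu_\ep \leq C, \qquad \operatorname*{ess\,sup}_{t \in (0,T)} \ \max_k \ \osc_{B_k} \mu_\ep(t,\cdot) \to 0 \ \mbox{ as } \ep \to 0.
\end{equation}

For $\vw, \vz \in V$, integration by parts gives $\intO{ \Grad^t \vw : \Grad \vz } = \intO{ \Div \vw \, \Div \vz } = 0$. Hence
\begin{equation} \label{p5}
\frac12 \intO{ \bE \vw : \bE \vz } = \intO{ \bE \vw : \Grad \vz } = \intO{ \Grad \vw : \Grad \vz }.
\end{equation}
By (\ref{i9}), (\ref{p4}) and (\ref{p5}), the velocities are bounded in $L^2(0,T;V)$. We pass to a subsequence with
\begin{equation} \label{p6}
\vue \to \vu \ \mbox{ weakly in } L^2(0,T;V) \mbox{ and weakly-(*) in } L^\infty(0,T;L^2(\Omega;R^3)).
\end{equation}

We finish with the densities. For $\phi \in C_c^\infty(\Omega)$, the functions $t \mapsto \intO{ \vre \phi }$ are uniformly Lipschitz by (\ref{i6}) and (\ref{p1}). The Arzel\`a--Ascoli theorem yields a further subsequence and a bounded function $\vr$, weakly continuous in time, such that
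\begin{equation} \label{p7}
\sup_{t \in [0,T]} \ \sup_{\phi \in \mathcal{K}} \Big| \intO{ (\vre - \vr)(t)\, \phi } \Big| \to 0 \quad \mbox{for every compact } \mathcal{K} \subset L^2(\Omega).
\end{equation}
With $\mathcal{K}$ the closed unit ball of $W^{1,2}_0(\Omega)$, this and (\ref{p6}) show that $\vre \vue \to \vr \vu$ in distributions, hence weakly in $L^2((0,T) \times \Omega;R^3)$. So $\vr$, extended by $\vr_s$, solves (\ref{i6}) with velocity $\vu$ and datum $\vr_0$, and (A) applies to it. The choice $b(s) = s^2$ gives
\[
\| (\vre - \vr)(t) \|^2_{L^2(\Omega)} = \| \vr_{0,\ep} \|^2_{L^2(\Omega)} - \| \vr_0 \|^2_{L^2(\Omega)} - 2 \intO{ (\vre - \vr)(t)\, \vr(t) } .
\]
The right--hand side tends to zero uniformly in $t$, by (\ref{p7}) with $\mathcal{K} = \{ \vr(t) : 0 \leq t \leq T \}$. As the densities are uniformly bounded,
\begin{equation} \label{p8}
\vre \to \vr \ \mbox{ in } C([0,T];L^q(\Omega)), \quad 1 \leq q < \infty .
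\end{equation}

\section{Homogenization}
\label{H}

Time plays no role in this section. We spread the capacity of each hole evenly over its ball and set
\[
\bD_\ep = \sum_{k=1}^{N(\ep)} \frac{\bC_k}{|B_k|} \, 1_{B_k}, \qquad \delta = \frac{1}{|\log \ep|} .
\]
Note that $\ep \leq \delta \leq 1$.

\begin{Proposition} \label{P1}
The matrices $\bD_\ep$ are uniformly bounded and converge to $\bD$ weakly-(*) in $L^\infty(\Omega;R^{3 \times 3})$. For each $\bfphi \in \cV$ there are fields $\bfphi_\ep \in V_\ep$ and a constant $C = C(\bfphi)$ such that
\begin{equation} \label{H1}
\| \Grad \bfphi_\ep \|_{L^2(\Omega)} \leq C, \qquad \| \bfphi_\ep - \bfphi \|_{L^2(\Omega)} \leq C \ep^2,
\end{equation}
and, for all $\vw \in V_\ep$ and $m \in L^\infty(\Omega)$,
\begin{equation} \label{H2}
\Big| \intO{ m \big[ \bE \vw : \Grad (\bfphi_\ep - \bfphi) - \bD_\ep \vw \cdot \bfphi \big] } \Big|
\leq C \Big( \delta \| m \|_{L^\infty(\Omega)} + \max_k \, \osc_{B_k} m \Big) \| \Grad \vw \|_{L^2(\Omega)} .
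\end{equation}
\end{Proposition}

The proof occupies the next three subsections.

\subsection{Capacities}

Let $\vv^i_k$ be the minimizer $\vv^i$ for $K = \ep^3 \overline{U}_{k,\ep}$, extended by zero and translated by $x_k$. We need only two properties of these fields, both consequences of minimality.

Fix $\zeta \in C_c^\infty(B(0,2))$ with $\zeta = 1$ on $B(0,1)$. The field $\vc{b}^i = \frac12 \Curl (\zeta\, \vc{e}^i \times x)$ is solenoidal and equals $\vc{e}^i$ on $B(0,1)$. Comparing $\vv^i_k$ with $\vc{b}^i((x - x_k)/\ep^3)$ gives the first property:
\begin{equation} \label{H3}
\| \Grad \vv^i_k \|^2_{L^2(R^3)} \leq C \ep^3, \quad \mbox{and hence} \quad |\bC_k| \leq C \ep^3 .
\end{equation}
Next, let $\vz \in W^{1,2}_0(B(x_k,1);R^3)$ be solenoidal and equal to a constant vector $\boldsymbol{\xi}$ on $T_{k,\ep}$. Then $\vz - \sum_j \xi_j \vv^j_k$ vanishes on $T_{k,\ep}$. It is therefore an admissible variation, and its gradient is orthogonal to $\Grad \vv^i_k$. This is the second property:
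\begin{equation} \label{H4}
\int_{R^3} \Grad \vv^i_k : \Grad \vz \dx = (\bC_k \boldsymbol{\xi})_i .
\end{equation}

By (\ref{H3}), $|\bD_\ep| \leq C$. Let $Q \subset \Omega$ be an open cube. A ball $B_k$ that misses $\partial Q$ contributes equally to $\int_Q \bD_\ep \dx$ and to the sum in (\ref{i11}). At most $C(Q) \ep^{-2}$ balls meet $\partial Q$, and together they contribute $O(\ep)$ to either quantity. Thus $\int_Q \bD_\ep \dx \to \int_Q \bD \dx$. Indicators of cubes span a dense subspace of $L^1(\Omega)$, so the first assertion of Proposition \ref{P1} follows.

\subsection{Solenoidal truncation}

For $\vw \in W^{1,2}(B_k;R^3)$, let $\langle \vw \rangle_k$ be the mean of $\vw$ over $B_k$, and put
\[
\| \vw \|_k = \| \Grad \vw \|_{L^2(B_k)} + \Big\| \frac{\vw}{|x - x_k|} \Big\|_{L^2(B_k)} .
\]
Hardy's inequality states that $\| f/|x| \|_{L^2(R^3)} \leq 2 \| \Grad f \|_{L^2(R^3)}$ for $f \in W^{1,2}(R^3)$. Applied to $\vw$ times a cut--off function of scale $\ep$, it gives $\| \vw \|_k \leq C ( \| \Grad \vw \|_{L^2(B_k)} + \ep^{-1} \| \vw \|_{L^2(B_k)} )$. Poincar\'e's inequality then yields the first bound below. The second follows from Hardy's inequality itself and (\ref{H3}):
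\begin{equation} \label{H5}
\| \vw - \langle \vw \rangle_k \|_k \leq C \| \Grad \vw \|_{L^2(B_k)}, \qquad \| \vv^i_k \|_k \leq C \ep^{3/2} .
\end{equation}

Choose a smooth $\chi : R \to [0,1]$ with $\chi = 0$ on $(-\infty,2]$ and $\chi = 1$ on $[3,\infty)$, and define
\[
\chi_k(x) = \chi \Big( \frac{\log |x - x_k|}{\log \ep} \Big), \qquad \chi_k(x_k) = 1 .
\]
Then $\chi_k = 1$ on $B(x_k,\ep^3)$, $\chi_k = 0$ outside $B(x_k,\ep^2)$, and
\begin{equation} \label{H6}
|x - x_k| \, |\Grad \chi_k| + |x - x_k|^2 \, |\Grad^2 \chi_k| \leq C \delta .
\end{equation}

\begin{Lemma} \label{L1}
For every solenoidal $\vw \in W^{1,2}(B_k;R^3)$ there is a solenoidal $\cL_k \vw \in W^{1,2}(R^3;R^3)$ that equals $\vw$ on $B(x_k,\ep^3)$, vanishes outside $B(x_k,\ep^2)$, and satisfies
\begin{equation} \label{H7}
\| \Grad \cL_k \vw - \chi_k \Grad \vw \|_{L^2(B_k)} \leq C \delta \, \| \vw \|_k
\end{equation}
with $C$ independent of $\vw$.
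\end{Lemma}

\begin{proof}
We may take $x_k = 0$. A change of variables shows that $\| \vw(s\,\cdot) \|_k \leq s^{-1/2} \| \vw \|_k$ for $0 < s \leq 1$. By Minkowski's inequality, the field
\[
\vc{a}(x) = \int_0^1 s \, \vw(sx) \ds \quad \mbox{satisfies} \quad \| \vc{a} \|_k \leq \tfrac23 \| \vw \|_k .
\]
If $\vw$ is smooth, solenoidal or not, then $2 \vc{a} + (x \cdot \Grad) \vc{a} = \int_0^1 \partial_s \big( s^2 \vw(sx) \big) \ds = \vw$. Hence
\[
\Curl (\vc{a} \times x) = 2 \vc{a} + (x \cdot \Grad) \vc{a} - x \Div \vc{a} = \vw - x \int_0^1 s^2 (\Div \vw)(sx) \ds .
\]
Each of these expressions is a bounded linear function of $\vw \in W^{1,2}(B_k)$ with values in $L^2(B_k)$, so the identity extends to all such $\vw$. For solenoidal $\vw$ it reads $\Curl (\vc{a} \times x) = \vw$, and we set
\[
\cL_k \vw = \Curl \big( \chi_k \, \vc{a} \times x \big) = \chi_k \vw + \Grad \chi_k \times (\vc{a} \times x).
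\]
The first expression shows that $\cL_k \vw$ is solenoidal. The second shows that it belongs to $W^{1,2}$ and has the required values for $|x| < \ep^3$ and $|x| > \ep^2$. Finally, by (\ref{H6}),
\[
\begin{split}
| \Grad \cL_k \vw - \chi_k \Grad \vw |
&\leq C |\Grad \chi_k| \big( |\vw| + |\vc{a}| + |x| |\Grad \vc{a}| \big) + C |\Grad^2 \chi_k| \, |x| \, |\vc{a}| \\
&\leq C \delta \Big( \frac{|\vw| + |\vc{a}|}{|x|} + |\Grad \vc{a}| \Big).
\end{split}
\]
Taking the $L^2$ norm gives (\ref{H7}).
\end{proof}

\subsection{Test functions and the friction term}

Fix $\bfphi \in \cV$; constants may now depend on $\bfphi$. Define
\[
\vv_k = \sum_{i=1}^3 \varphi_i(x_k) \vv^i_k, \qquad
\vc{h}_k = \cL_k \big( \vv_k + \bfphi - \bfphi(x_k) \big), \qquad
\bfphi_\ep = \bfphi - \sum_{k=1}^{N(\ep)} \vc{h}_k .
\]
On $T_{k,\ep}$ we have $\vv_k = \bfphi(x_k)$, and so $\vc{h}_k = \bfphi$. The fields $\vc{h}_k$ are solenoidal and have disjoint supports in $\Omega$. Therefore $\bfphi_\ep \in V_\ep$.

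Since $\bfphi$ is Lipschitz, $\| \bfphi - \bfphi(x_k) \|_k \leq C \ep^{3/2}$ and $\| \chi_k \Grad \bfphi \|_{L^2(B_k)} \leq C \ep^3 \leq C \delta \ep^{3/2}$. Lemma \ref{L1} and (\ref{H5}) thus give
\begin{equation} \label{H8}
\| \Grad \vc{h}_k - \chi_k \Grad \vv_k \|_{L^2(B_k)} \leq C \delta \ep^{3/2}, \qquad \| \Grad \vc{h}_k \|_{L^2(B_k)} \leq C \ep^{3/2} .
\end{equation}
Also $\| \vc{h}_k \|_{L^2} \leq C \ep^2 \| \Grad \vc{h}_k \|_{L^2}$, by Poincar\'e's inequality in $B(x_k,\ep^2)$. Squaring and summing over the at most $C \ep^{-3}$ holes proves (\ref{H1}).

Now let $\vw \in V_\ep$. We truncate it in the same way, setting $\vz_k = \cL_k (\vw - \langle \vw \rangle_k)$. By Lemma \ref{L1} and (\ref{H5}),
\begin{equation} \label{H9}
\| \Grad \vz_k - \chi_k \Grad \vw \|_{L^2(B_k)} \leq C \delta \| \Grad \vw \|_{L^2(B_k)} .
\end{equation}
Because $\vw$ vanishes on the hole $T_{k,\ep}$, the field $\vz_k$ equals the constant $-\langle \vw \rangle_k$ there. Hence (\ref{H4}) applies and gives $\intB{ \Grad \vv_k : \Grad \vz_k } = - \bC_k \langle \vw \rangle_k \cdot \bfphi(x_k)$. This leads to the central identity of the proof, in which the two terms containing $\chi_k$ cancel:
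\begin{equation} \label{H10}
\begin{split}
&\intB{ \Grad \vw : \Grad \vc{h}_k } + \bC_k \langle \vw \rangle_k \cdot \bfphi(x_k) \\
&\qquad = \intB{ \Grad \vw : ( \Grad \vc{h}_k - \chi_k \Grad \vv_k ) } - \intB{ \Grad \vv_k : ( \Grad \vz_k - \chi_k \Grad \vw ) } .
\end{split}
\end{equation}
By (\ref{H3}), (\ref{H8}) and (\ref{H9}), the right--hand side is at most $C \delta \ep^{3/2} \| \Grad \vw \|_{L^2(B_k)}$ in absolute value.

It remains to insert the weight $m$. The function
\[
g = \bE \vw : \Grad (\bfphi_\ep - \bfphi) - \bD_\ep \vw \cdot \bfphi
\]
vanishes outside the balls $B_k$. By (\ref{p5}) with $\vz = \vc{h}_k$ and the definition of $\bD_\ep$,
\[
- \intB{ g } = \intB{ \Grad \vw : \Grad \vc{h}_k } + \bC_k \langle \vw \rangle_k \cdot \bfphi(x_k) + \intB{ \bD_\ep \vw \cdot \big( \bfphi - \bfphi(x_k) \big) } .
\]
The last integral is bounded by $C \ep^{5/2} \| \vw \|_{L^2(B_k)}$. Using (\ref{H10}) for the first inequality below and (\ref{H8}) for the second, we get
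\[
\Big| \intB{ g } \Big| \leq C \delta \ep^{3/2} \| \vw \|_{W^{1,2}(B_k)}, \qquad \intB{ |g| } \leq C \ep^{3/2} \| \vw \|_{W^{1,2}(B_k)} .
\]
On each ball we split $m$ into its mean and a remainder of size at most $\osc_{B_k} m$. This yields
\[
\Big| \intO{ m g } \Big| \leq C \Big( \delta \| m \|_{L^\infty(\Omega)} + \max_k \, \osc_{B_k} m \Big) \sum_{k=1}^{N(\ep)} \ep^{3/2} \| \vw \|_{W^{1,2}(B_k)} .
\]
By the Cauchy--Schwarz inequality and (\ref{i5}), the sum is at most $C \| \vw \|_{W^{1,2}(\Omega)} \leq C \| \Grad \vw \|_{L^2(\Omega)}$. This proves (\ref{H2}), and with it Proposition \ref{P1}. \qed

\section{Asymptotic limit}
\label{a}

We shall use the interpolation inequality
\begin{equation} \label{a1}
\| \vw \|^2_{L^4(\Omega)} \leq C \| \vw \|_{L^2(\Omega)}^{1/2} \| \Grad \vw \|_{L^2(\Omega)}^{3/2}, \qquad \vw \in V.
\end{equation}
It shows that $\vre \vue \otimes \vue$ is bounded in $L^{4/3}(0,T;L^2(\Omega))$. By density in $V_\ep$, identity (\ref{i7}) therefore holds for
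\begin{equation} \label{a2}
\bfPhi(t,x) = \psi(t) \bfphi_\ep(x), \qquad \psi \in C^1_c([0,T)), \quad \bfphi \in \cV,
\end{equation}
where $\bfphi_\ep$ is given by Proposition \ref{P1}.

\subsection{Strong convergence of the velocities}

Fix $\bfphi \in \cV$ and let $y_\ep(t) = \intO{ \vre \vue \cdot \bfphi_\ep }$. The choice (\ref{a2}), together with (\ref{H1}) and the bounds of Section \ref{p}, shows that $y_\ep$ is bounded in $W^{1,4/3}(0,T)$. Hence $y_\ep$ is precompact in $L^2(0,T)$. It differs from $\intO{ \vre \vue \cdot \bfphi }$ by $O(\ep^2)$, uniformly in time. Moreover, in $L^2((0,T) \times \Omega;R^3)$ we have $\vre \vue \to \vr \vu$ weakly and, by (\ref{p8}), $\vre \vu \to \vr \vu$ strongly. It follows that $\vc{d}_\ep = \vue - \vu$ satisfies
\begin{equation} \label{a3}
\intO{ \vre \vc{d}_\ep \cdot \bfphi } \to 0 \ \mbox{ in } L^2(0,T) \quad \mbox{for every } \bfphi \in \cV .
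\end{equation}

Let $\{ \bfphi^j \}_{j \geq 1} \subset \cV$ be an orthonormal basis of the closure of $\cV$ in $L^2(\Omega;R^3)$, and let $\Pi_n$ be the orthogonal projection onto the span of its first $n$ elements. The closed unit ball of $V$ is a compact subset of this closure. So there are numbers $\eta_n \to 0$ with $\| \vw - \Pi_n \vw \|_{L^2} \leq \eta_n \| \Grad \vw \|_{L^2}$ for all $\vw \in V$. Writing one factor of $\vre \vc{d}_\ep \cdot \vc{d}_\ep$ as $\Pi_n \vc{d}_\ep + (\vc{d}_\ep - \Pi_n \vc{d}_\ep)$, we find
\[
\underline{\vr} \int_0^T \!\! \intO{ |\vc{d}_\ep|^2 } \dt
\leq \sum_{j=1}^n \int_0^T \Big( \intO{ \vre \vc{d}_\ep \cdot \bfphi^j } \Big) \Big( \intO{ \vc{d}_\ep \cdot \bfphi^j } \Big) \dt + C \eta_n .
\]
Let $\ep \to 0$, using (\ref{a3}), and then $n \to \infty$. We obtain
\begin{equation} \label{a4}
\vue \to \vu \ \mbox{ in } L^2((0,T) \times \Omega;R^3).
\end{equation}
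By (\ref{a1}) the convergence also holds in $L^2(0,T;L^4(\Omega;R^3))$, and by (\ref{p8}) we have $\vre \vue \to \vr \vu$ in the same space. Hence
\begin{equation} \label{a5}
\vre \vue \otimes \vue \to \vr \vu \otimes \vu \ \mbox{ in } L^1(0,T;L^2(\Omega;R^{3 \times 3})).
\end{equation}

\subsection{Convergence of the temperature}

Define $\Theta = \cG \vu$. This function solves the limit heat equation and belongs to $L^\infty(0,T;C^{1/2}(\overline{\Omega}))$. By (\ref{p2}) and (\ref{p3}), at almost every time
\[
\| \Theta_\ep - \Theta \|_{L^\infty(\Omega)} + \| \Theta_\ep - \Theta \|_{W^{1,2}(\Omega)} \leq C \big( \ep^{1/2} + \| \vue - \vu \|_{L^2(\Omega)} \big).
\]
The right--hand side is bounded in $L^\infty(0,T)$ and tends to zero in $L^2(0,T)$, hence in $L^q(0,T)$ for every $q < \infty$. Both convergence statements for $\Theta_\ep$ in Theorem \ref{T1} follow. Since the temperatures are uniformly bounded and $\mu$ is continuous,
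\begin{equation} \label{a6}
\mu_\ep \to \mu(\Theta) \ \mbox{ boundedly and in measure on } (0,T) \times \Omega .
\end{equation}

\subsection{Limit in the momentum equation}

Let $\vw_\ep \in L^2(0,T;V_\ep)$ converge to $\vw$ weakly in $L^2(0,T;V)$ and strongly in $L^2((0,T) \times \Omega;R^3)$. We claim that, for $\psi \in L^\infty(0,T)$ and $\bfphi \in \cV$,
\begin{equation} \label{a7}
\int_0^T \psi \intO{ \mu_\ep \, \bE \vw_\ep : \Grad \bfphi_\ep } \dt \to
\int_0^T \psi \intO{ \mu(\Theta) \big[ \bE \vw : \Grad \bfphi + \bD \vw \cdot \bfphi \big] } \dt .
\end{equation}
Indeed, apply (\ref{H2}) at almost every time to the field $\vw_\ep(t)$ with $m = \mu_\ep(t)$. By (\ref{p4}), the left--hand side of (\ref{a7}) equals
\[
\int_0^T \psi \intO{ \big[ \bE \vw_\ep : (\mu_\ep \Grad \bfphi) + \bD_\ep (\mu_\ep \vw_\ep) \cdot \bfphi \big] } \dt + o(1).
\]
By (\ref{a6}), the two factors in parentheses converge strongly in $L^2((0,T) \times \Omega)$. The factors $\bE \vw_\ep$ and $\bD_\ep$ converge weakly in that space, which proves the claim.

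Now insert (\ref{a2}) in (\ref{i7}) and let $\ep \to 0$. The viscous term is covered by (\ref{a7}) with $\vw_\ep = \vue$. The convective term converges by (\ref{a5}), because (\ref{H1}) implies $\Grad \bfphi_\ep \to \Grad \bfphi$ weakly in $L^2$. The remaining terms pair $\bfphi_\ep$ with $\vre \vue$, $\Theta_\ep \Grad F$ or $\vr_{0,\ep} \vu_{0,\ep}$, and all these factors converge strongly in $L^2$. We arrive at
\begin{equation} \label{a8}
\begin{split}
&\int_0^T \!\! \intO{ \big[ \vr \vu \cdot \partial_t \bfPhi + \vr \vu \otimes \vu : \Grad \bfPhi \big] } \dt + \intO{ \vr_0 \vu_0 \cdot \bfPhi(0,\cdot) } \\
&\qquad = \int_0^T \!\! \intO{ \big[ \mu(\Theta)\, \bE \vu : \Grad \bfPhi + \mu(\Theta) \bD \vu \cdot \bfPhi + \Theta \Grad F \cdot \bfPhi \big] } \dt
\end{split}
\end{equation}
for $\bfPhi = \psi \bfphi$, and so for finite sums of such products. Any $\bfPhi \in C^1_c([0,T);V)$ is a limit of such sums in $C^1([0,T];V)$: expand it in an orthonormal basis of $V$ taken from $\cV$. Mollification in $x$ then extends (\ref{a8}) to all solenoidal $\bfPhi \in C^1_c([0,T) \times \Omega;R^3)$.

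\subsection{Limit in the energy inequality}

Fix $\tau \in (0,T)$ and consider on $L^2(0,T;V)$ the bounded symmetric forms
\[
\begin{split}
A_\ep(\vw,\vz) &= \int_0^\tau \!\! \intO{ \mu_\ep \, \bE \vw : \Grad \vz } \dt,\\
A(\vw,\vz) &= \int_0^\tau \!\! \intO{ \mu(\Theta) \big[ \bE \vw : \Grad \vz + \bD \vw \cdot \vz \big] } \dt .
\end{split}
\]
Let $\vz = \sum_j \psi_j \bfphi^j$ be any finite sum with $\psi_j \in L^\infty(0,T)$ and $\bfphi^j \in \cV$, and put $\vz_\ep = \sum_j \psi_j \bfphi^j_\ep$. Since $A_\ep(\vue - \vz_\ep, \vue - \vz_\ep) \geq 0$, relation (\ref{a7}) with $\vw_\ep = 2 \vue - \vz_\ep$ gives
\[
A_\ep(\vue,\vue) \geq A_\ep(2 \vue - \vz_\ep, \vz_\ep) \to A(2 \vu - \vz, \vz).
\]
Letting $\vz \to \vu$ in $L^2(0,T;V)$, we get $\liminf_{\ep \to 0} A_\ep(\vue,\vue) \geq A(\vu,\vu)$. This handles the viscous dissipation in (\ref{i9}). For the thermal dissipation, (\ref{i8}) gives
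\[
\int_0^\tau \!\! \intO{ \kappa_\ep |\Grad \Theta_\ep|^2 } \dt = \int_0^\tau \!\! \intO{ \Theta_\ep \Grad F \cdot \vue } \dt
\to \int_0^\tau \!\! \intO{ \Theta \Grad F \cdot \vu } \dt = \int_0^\tau \!\! \intO{ \kappa_f |\Grad \Theta|^2 } \dt .
\]
The initial energies converge by hypothesis. By (\ref{a5}), the kinetic energies converge in $L^1(0,T)$, hence for almost every $\tau$ along a subsequence. The limit therefore satisfies the energy inequality for (\ref{i12}), and the proof of Theorem \ref{T1} is complete. \qed

\end{document}
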